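\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\F{{\mathbb F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Weil-Type Bound for Curves over Non-Square Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=p^f$. Consider a function field over $\F_q$ of genus $g$ with $N\ge 10q$ rational places, generated by two functions of degrees $a$ and $b$. We prove that
$N\le 2p^{\lfloor f/2\rfloor}g+10(q^2abg)^{1/3}$.
For odd $f$, the main term is smaller than Weil's by a factor $\sqrt p$, and it is attained by curves of Suzuki type. No Frobenius classicality is assumed, and there is no restriction on the characteristic or on the degrees. We deduce bounds for plane curves, bounds in terms of a Weierstrass semigroup, and an improvement of the Drinfeld--Vl\u adu\c t bound for recursive towers with many split places.
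\end{abstract}

\maketitle

\section{Introduction}

The quality of an algebraic geometry (AG) code is governed by the ratio between the number $N$ of rational points of the underlying curve and its genus $g$. Over $\F_q$ one has the Hasse--Weil bound $N\le q+1+2\sqrt q\,g$. When $q$ is a square, it is attained by the Hermitian curve and by the generalized Giulietti--Korchm\'aros (GK) curves \cite{GK,GGS}. This is why these curves give good codes, such as the two-point codes of \cite{BBDNR}.

For $q=p^{2m+1}$ with $m\ge1$, the best known families with $N$ much larger than $q$ all stop at about $N=2p^mg$. This is the case for the Suzuki and Ree curves. For large $p$ it is also the case for the towers of Zink \cite{Z} and of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS}. The upper bounds derived from the zeta function do not explain this: even the Drinfeld--Vl\u adu\c t bound \cite{DV} allows $N/g$ to approach $\sqrt q-1$. It is natural to ask whether $p^m$ is the true substitute for $\sqrt q$ over these fields. We show that it is, for all curves having two generators of not too large degree.

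Throughout, $q=p^f$ with $p$ prime, and
\[ r:=p^{\lfloor f/2\rfloor}. \]

\begin{theorem}\label{thm:main}
Let $F/\F_q$ be a function field of genus $g$ with $N$ rational places. Let $u,v\in F$ be nonconstant functions of degrees $a$ and $b$. If $N\ge 10q\,[F:\F_q(u,v)]$, then $g\ge2$ and
\begin{equation}\label{eq:main}
\frac{N}{2g-2}\ \le\ r+500\,\frac{q^2ab}{N^2}.
\end{equation}
In particular, $N\le 2rg+10\,(q^2abg)^{1/3}$.
\end{theorem}

The factors $qa/N$ and $qb/N$ in the last term measure how far $N$ is from the trivial bounds $(q+1)a$ and $(q+1)b$. The main term is optimal: for all $q\ge100$ there is a function field for which the two sides of \eqref{eq:main} differ by at most $750$. For nonsingular plane curves and $C_{ab}$ curves the theorem gives
\[ N\le\max\{10q,\ 2rg+15(qg)^{2/3}\}. \]
So for these curves, $\sqrt q$ can asymptotically be replaced by $r$ in the Hasse--Weil bound as soon as $g/\sqrt q\to\infty$.

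The closest earlier work is the theory of St\"ohr and Voloch \cite{SV}, which bounds $N$ in terms of the Frobenius orders of a linear series. Over a prime field these orders are classical when the degree is small. This led to Voloch's bound $4d^{4/3}p^{2/3}$ for plane curves of degree $p^{1/4}<d<p$ \cite{V1}, and to the bounds of Garcia and Voloch for Fermat curves \cite{GV}. Over extension fields, or in large degree, the series may be Frobenius nonclassical, and this is the usual obstacle to applying the theory. The nonclassical case has been analyzed for lines and conics \cite{HV,HK}. The quantity $q/r=\sqrt{pq}$ appears in this way in Voloch's work on complete arcs \cite{V2}. It also appears in Lauter's work on abelian covers of the line in which all finite rational places split \cite{La}.

Our proof treats all degrees at once. It starts with an auxiliary polynomial, in the manner of Stepanov and Bombieri \cite{Bo} and of \cite{SV}, and with the intersection theory behind Weil's proof. From the auxiliary polynomial we extract an irreducible curve whose contact with the given curve is a power of $p$, as happens for nonclassical lines and conics. We then prove two inequalities of the form $N\le X(2g-2)+\text{error}$. The two values of $X$ are powers of $p$ with product $q$, so one of them is at most $r$. The new step is the second of these inequalities, in Proposition~\ref{prop:two}.

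We do not improve the Drinfeld--Vl\u adu\c t bound for unrestricted families, because \eqref{eq:main} is useless when $a$ and $b$ are of the order of $g$. For even $f$ the theorem adds nothing to the Hasse--Weil bound.

\section{Preliminaries}

We use the language of function fields and refer to \cite{S} for background. Let $F$ be a function field with full constant field $\F_q$, genus $g$, and $N$ rational places. The valuation at a place $Q$ is $v_Q$. For $w\in F$ we write $(w)_\infty$ for the pole divisor, which is zero for constants, and $\deg w:=\deg(w)_\infty$. If $w$ is nonconstant, then $\deg w=[F:\F_q(w)]$ and
\begin{equation}\label{eq:triv}
N\le (q+1)\deg w .
\end{equation}

Let $u\in F$ be separating. There is a unique homomorphism of $\F_q$-algebras $\tau_u:F\to F[[\eps]]$ with $\tau_u(u)=u+\eps$ and $\tau_u(w)\equiv w \bmod \eps$. The Hasse derivatives are defined by $\tau_u(w)=\sum_j D_u^{(j)}w\,\eps^j$. We use the following standard facts; see \cite[Ch.\,5]{HKT}.
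\begin{itemize}
\item $D_u^{(i)}D_u^{(j)}=\binom{i+j}{i}D_u^{(i+j)}$, and $D_u^{(1)}w=0$ if and only if $w\in F^p$.
\item If $P$ is a power of $p$, then $\tau_u(w^P)\equiv w^P+(D_u^{(1)}w)^P\eps^P \bmod \eps^{2P}$.
\item If $t$ is a local parameter at a place, then $D_t^{(j)}$ acts termwise on Laurent expansions, by $t^n\mapsto\binom nj t^{n-j}$. Moreover $\tau_t(w)=\sum_i D_u^{(i)}w\,(\tau_t(u)-u)^i$.
\end{itemize}

The next lemma bounds the degree of a derivative in terms of the preceding ones.

\begin{lemma}\label{lem:der}
Let $k$ be a power of $p$ (possibly $1$), $T$ an effective divisor, and $w\in F$. Suppose that $D_u^{(i)}w\in L(T)$ for $0\le i<k$. Then
\[ \deg D_u^{(k)}w\le k(2g-2+2\deg u)+2\deg T. \]
\end{lemma}

\begin{proof}
Fix a place $Q$ with local parameter $t$. Let $m$ and $e$ be the coefficients of $Q$ in $T$ and $(u)_\infty$. Let $c_{ij}$ be the coefficient of $\eps^j$ in $(\tau_t(u)-u)^i$, so that
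\begin{equation}\label{eq:chain}
D_t^{(j)}w=\sum_{i\le j}c_{ij}D_u^{(i)}w,\qquad c_{kk}=(du/dt)^k .
\end{equation}
For $l\ge1$ we have $v_Q(D_t^{(l)}u)\ge-2el$, and hence $v_Q(c_{ij})\ge-2ej$.

We claim that $v_Q(D_t^{(k)}w)\ge-2m-2ek$. This is clear if $w$ is regular at $Q$, so let $w$ have a pole of order $n$, where $1\le n\le m$. Then $v_Q(D_t^{(k)}w)\ge-m-k$, which proves the claim if $e\ge1$. If $e=0$, choose $0\le j<k$ with $k\mid n+j$. By Lucas' theorem, $\binom{-n}{j}=\pm\binom{n+j-1}{j}$ is nonzero modulo $p$. So $D_t^{(j)}w$ has a pole of order $n+j\ge k$. By \eqref{eq:chain} this pole has order at most $m$. Hence $k\le m$, and the claim follows.

Now \eqref{eq:chain} with $j=k$ gives $v_Q\big((du/dt)^kD_u^{(k)}w\big)\ge-2m-2ek$. Therefore $D_u^{(k)}w\in L(2T+kR)$, where $R=(du)+2(u)_\infty$. This $R$ is the different of $F/\F_q(u)$, an effective divisor of degree $2g-2+2\deg u$.
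\end{proof}

\begin{definition}
Let $\Phi=\sum c_{ij}U^iV^j\in F[U,V]$ be nonzero. Its \emph{bidegree} is $(\deg_U\Phi,\deg_V\Phi)$, and its \emph{height} is
\[ h(\Phi):=-\sum_Q\min_{i,j}v_Q(c_{ij})\,\deg Q. \]
\end{definition}

Bidegrees are compared componentwise. The height is nonnegative and invariant under scaling. It is additive in products by Gauss' lemma, and it is at least the degree of the quotient of any two nonzero coefficients. We will need an implicit function theorem with control on poles.

\begin{lemma}\label{lem:impl}
Let $\Psi\in F[U,V]$ have bidegree at most $(s_1,s_2)$, let $y,z\in F$, and write $\Psi(y+\eps,z+\delta)=\sum\Psi_{il}\eps^i\delta^l$. Suppose that $\Psi_{00}=0$ and $\Psi_{01}\neq0$. Let $\delta=\sum_{j\ge1}w_j\eps^j$ be the unique solution of $\Psi(y+\eps,z+\delta)=0$ in $\eps F[[\eps]]$, and put
\[ B:=\sum_Q\big(v_Q(\Psi_{01})-\min_{i,l}v_Q(\Psi_{il})\big)Q\ \ge 0. \]
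\begin{enumerate}
\item Each $w_j$ is a universal polynomial with integer coefficients in the $\Psi_{il}/\Psi_{01}$.
\item The order of $\Psi(y+\eps,z+\sum_{j\ge1}z_j\eps^j)$ is the least $j$ with $z_j\ne w_j$.
\item We have $(w_j)_\infty\le(2j-1)B$ and $\deg B\le h(\Psi)+s_1\deg y+s_2\deg z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two statements follow by solving for the $w_j$ recursively. For the third, fix $Q$ and scale $\Psi$ so that $\min v_Q(\Psi_{il})=0$. Put $\pi=\Psi_{01}$, substitute $\eps=\pi^2\eps'$ and $\delta=\pi\delta'$, and divide by $\pi^2$. The resulting equation has coefficients regular at $Q$, and the coefficient of $\delta'$ is $1$. So $\pi^{2j-1}w_j$ is regular at $Q$. Finally, $\deg B=-\sum_Q\min v_Q(\Psi_{il})\deg Q$, because principal divisors have degree zero. Each $\Psi_{il}$ is an integer combination of terms $c\,y^{i'}z^{l'}$, with $c$ a coefficient of $\Psi$, $i'\le s_1$ and $l'\le s_2$. This gives the bound on $\deg B$.
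\end{proof}

For the rest of this section let $F=\F_q(u,v)$, with $u$ separating, $a=\deg u$ and $b=\deg v$. We abbreviate $\tau=\tau_u$, $D^{(j)}=D_u^{(j)}$ and $v_j=D^{(j)}v$, so that $v_0=v$.

\begin{definition}
For nonzero $\Phi\in F[U,V]$ with $\deg_V\Phi<a$, put
\[ \alpha(\Phi):=\mathrm{ord}_\eps\,\Phi\Big(u+\eps,\sum_{j\ge0}v_j\eps^j\Big),\qquad
\beta(\Phi):=\mathrm{ord}_\eps\,\Phi\Big(u^q+\eps,\sum_{j\ge0}v_j^q\eps^j\Big). \]
\end{definition}

These are the orders of contact of the curve $\Phi=0$ with the given curve at the generic point $(u,v)$ and at its Frobenius image. They have a second description. Let $\mathcal X$ be the nonsingular projective curve with function field $F$. Let $\Delta\subset\mathcal X\times\mathcal X$ be the diagonal, and let $\Gamma$ be the curve of points $(\mathrm{Fr}_q(Q),Q)$. Regard $\Phi=\sum c_{ij}U^iV^j$ as the function $\sum u^iv^j\otimes c_{ij}$ on $\mathcal X\times\mathcal X$. This function is nonzero, since the monomials $u^iv^j$ with $j<a$ are linearly independent over $\F_q$. Its orders along $\Delta$ and $\Gamma$ are $\alpha(\Phi)$ and $\beta(\Phi)$. In particular, these orders are finite and additive in products. Let $D^{(j)}\Phi$ be obtained by applying $D^{(j)}$ to the coefficients. If it is nonzero, the Leibniz rule gives
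\begin{equation}\label{eq:leib}
\alpha(D^{(j)}\Phi)\ge\alpha(\Phi)-j .
\end{equation}

\begin{proposition}\label{prop:inter}
Let $\Phi\neq0$ have bidegree at most $(s_1,s_2)$, with $s_2<a$, and put $d=s_1a+s_2b$.
\begin{enumerate}
\item We have $\beta(\Phi)N\le\alpha(\Phi)(2g-2)+d+h(\Phi)$.
\item If $\beta(\Phi)=0$, then $\alpha(\Phi)N\le qd+h(\Phi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $A=s_1(u)_\infty+s_2(v)_\infty$ and $H=-\sum_Q\min v_Q(c_{ij})\,Q$. The divisor
\[ Z=(\Phi)+A\times\mathcal X+\mathcal X\times H-\alpha(\Phi)\Delta-\beta(\Phi)\Gamma \]
is effective and contains neither $\Delta$ nor $\Gamma$. Recall that $\Delta^2=2-2g$ and $\Delta\cdot\Gamma=N$ \cite[Ex.\,V.1.10]{Ha}. The divisor $A\times\mathcal X$ meets $\Delta$ and $\Gamma$ in $d$ and $qd$ points, while $\mathcal X\times H$ meets each of them in $h(\Phi)$ points. The two statements are $Z\cdot\Delta\ge0$ and $Z\cdot\Gamma\ge0$.
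\end{proof}

\section{The osculating polynomial}\label{sec:osc}

In this section $F=\F_q(u,v)$ is as above and $N\ge10q$. The Hasse--Weil bound gives $0.85N\le2g\sqrt q$. It follows that $g\ge2$, and with $\chi:=2g-2\ge g$ that $N^2\le6q\chi^2$. Put
\[ s_1:=\lceil 8qb/N\rceil,\qquad s_2:=\lceil 8qa/N\rceil,\qquad M:=s_1s_2,\qquad d:=s_1a+s_2b. \]
By \eqref{eq:triv}, both $qa/N$ and $qb/N$ are at least $2/3$. So $6\le s_1\le9.5\,qb/N$ and $6\le s_2\le9.5\,qa/N<a$. In particular
\begin{equation}\label{eq:M}
36\le M\le 91\,q^2ab/N^2,\qquad qd\le MN/4,\qquad a+b\le d/6 .
\end{equation}
Theorem~\ref{thm:main} will be immediate if $N<5M\chi$, so we now assume that
\begin{equation}\label{eq:ass}
N\ge5M\chi .
\end{equation}
Then $M\chi/2\le N/10$, and $d\le MN/(4q)\le 3M\chi^2/(2N)\le\chi$.

\begin{lemma}\label{lem:aux}
There is a nonzero $\Phi$ of bidegree at most $(s_1,s_2)$ with $d+h(\Phi)\le M\chi/2$ and $\alpha(\Phi)>4M$.
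\end{lemma}

\begin{proof}
Let $J=\lceil M/2\rceil$. Let $H$ be the multiple of a rational place of degree $h_0=2g+d+(J-1)(g-1)$. Then $d+h_0\le4\chi+M\chi/4\le M\chi/2$. Consider the polynomials of bidegree at most $(s_1,s_2)$ with coefficients in $L(H)$. They have height at most $h_0$. Since $(s_1+1)(s_2+1)\ge2J$, they form an $\F_q$-space of dimension at least $2J(h_0+1-g)$.

Let $A=s_1(u)_\infty+s_2(v)_\infty$, and let $K$ be a canonical divisor. On the subspace where $\alpha\ge j$, restriction of the leading term to $\Delta$ is a linear map to $L(A+H+jK)$. Its kernel is the subspace where $\alpha\ge j+1$. So the condition $\alpha\ge J$ has codimension at most
\[ \sum_{j<J}(d+h_0+j\chi+1)=J(2h_0+1-2g)<2J(h_0+1-g). \]
Hence it is satisfied by some $\Phi\ne0$.

If $\beta(\Phi)=0$, Proposition~\ref{prop:inter}(2) would give $MN/2\le MN/4+N/10$, which is false. So $\beta(\Phi)\ge1$, and Proposition~\ref{prop:inter}(1) gives $\alpha(\Phi)\chi\ge0.9N\ge4.5M\chi$.
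\end{proof}

The contact just obtained exceeds what B\'ezout's theorem allows for two different curves of this bidegree. This makes one of the factors of $\Phi$ very rigid. We write $\Psi_U$ and $\Psi_V$ for the partial derivatives of a polynomial $\Psi$.

\begin{theorem}\label{thm:osc}
There is an irreducible $\Psi\in F[U,V]$ of bidegree at most $(s_1,s_2)$, with $d+h(\Psi)\le M\chi/2$, having the following properties.
\begin{enumerate}
\item $P:=\alpha(\Psi)$ is a power of $p$ with $1<P<q$, and the coefficients of $\Psi$ lie in $F^P$.
\item $\Psi(u^q,v^q)=0$, that is, $\beta(\Psi)\ge1$.
\item $\Psi_V(u,v)\ne0$ and $\Psi_V(u^q,v^q)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
To a polynomial of bidegree $(\sigma_1,\sigma_2)$ attach the weight $\mu=\sigma_1s_2+\sigma_2s_1$. The weight is additive in products, and the polynomial $\Phi$ of Lemma~\ref{lem:aux} has weight at most $2M$. So $\Phi$ has an irreducible factor $\Psi$, of bidegree $(\sigma_1,\sigma_2)$ and weight $\mu\ge6$, with $\alpha(\Psi)>2\mu$. Moreover $h(\Psi)\le h(\Phi)$. We scale $\Psi$ so that one of its coefficients is $1$.

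We first show that
\begin{equation}\label{eq:bez}
\alpha(\Theta)\le\mu\quad\text{for every }\Theta\notin F\Psi\text{ of bidegree at most }(\sigma_1,\sigma_2).
\end{equation}
Such a $\Theta$ is coprime to $\Psi$. By B\'ezout's theorem on $\mathbb P^1\times\mathbb P^1$, the $F$-algebra $F[U,V]/(\Psi,\Theta)$ has dimension at most $2\sigma_1\sigma_2\le\mu$. The substitution $(U,V)\mapsto(u+\eps,\tau v)$ maps this algebra onto $F[\eps]/(\eps^j)$, where $j=\min\{\alpha(\Psi),\alpha(\Theta)\}$. Since $\alpha(\Psi)>\mu$, this proves \eqref{eq:bez}.

As $\Psi(u,v)=0$ and $\sigma_2<a$, not all coefficients of $\Psi$ are constants. Let $P$ be the largest power of $p$ such that they all lie in $F^P$, and put $\Theta=D^{(P)}\Psi$. This polynomial is nonzero and has coefficients in $F^P$. It is not in $F\Psi$, since it has a zero coefficient where $\Psi$ has the coefficient $1$. By \eqref{eq:leib} and \eqref{eq:bez} we have $\alpha(\Psi)-P\le\alpha(\Theta)\le\mu$. Hence $P>\mu$.

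Now let $\Theta'\ne0$ be any polynomial of bidegree at most $(\sigma_1,\sigma_2)$ with coefficients in $F^P$ and $\Theta'(u,v)=0$. Applying $\tau$ to this equation gives $\alpha(\Theta')\ge P>\mu$, because $\tau$ fixes $F^P$ modulo $\eps^P$. So \eqref{eq:bez} shows that
\begin{equation}\label{eq:uniq}
\text{every such }\Theta'\text{ lies in }F\Psi .
\end{equation}
In particular $\Theta(u,v)\ne0$. Applying $\tau$ to $\Psi(u,v)=0$ gives
\[ \Psi(\tau u,\tau v)+\eps^P\Theta(\tau u,\tau v)\equiv0 \mod \eps^{2P}, \]
and therefore $\alpha(\Psi)=P$. Some coefficient of $\Psi$ is $c^P$ with $c$ nonconstant. By \eqref{eq:triv}, $PN/(q+1)\le h(\Psi)\le N/10$, so $P<q$. This proves (1).

By the choice of $s_1$ and $s_2$ we have $q(\sigma_1a+\sigma_2b)\le\mu N/8$. If $\beta(\Psi)=0$, Proposition~\ref{prop:inter}(2) would give $PN\le\mu N/8+N/10$, contradicting $P>\mu$. This proves (2).

Suppose that $\Psi_V(u,v)=0$. Then $\Psi_V=0$ by \eqref{eq:uniq}. The coefficient of $\eps$ in $\Psi(\tau u,\tau v)$ is then $\Psi_U(u,v)$, and it vanishes because $P>1$. So $\Psi_U=0$, again by \eqref{eq:uniq}. Thus $\Psi\in F^p[U^p,V^p]$ is a $p$-th power, which contradicts irreducibility. Hence $\alpha(\Psi_V)=0$. As $h(\Psi_V)\le h(\Psi)$, Proposition~\ref{prop:inter}(1) gives $\beta(\Psi_V)N\le N/10$. So $\beta(\Psi_V)=0$, which proves (3).
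\end{proof}

\section{The bound on the number of rational places}

We keep the assumptions of Section~\ref{sec:osc}, and let $\Psi$ and $P$ be as in Theorem~\ref{thm:osc}. Put $\beta=\beta(\Psi)$, and let $k$ be the largest power of $p$ dividing $\beta$.

Intersection theory alone would give two upper bounds for $N/\chi$, with main terms $P/\beta$ and $q\beta/P$. Their geometric mean is $\sqrt q$, which is Weil's bound. The gain comes from replacing $\beta$ by $k$ in the second one. The reason is that the derivatives $v_j$ with $j<\beta$ can be read off from $\Psi$, so they have unexpectedly small degree.

\begin{proposition}\label{prop:two}
We have $\beta<P$, and
\[ N\le\frac{P}{k}\,\chi+\frac12M\chi,\qquad N\le\frac{qk}{P}\,\chi+3M\chi. \]
\end{proposition}

\begin{proof}
Proposition~\ref{prop:inter}(1) gives $\beta N\le P\chi+M\chi/2$. This implies the first inequality. Since $M\chi/2\le\beta N/10$, it also implies
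\begin{equation}\label{eq:beta}
\beta N\le\tfrac{10}{9}P\chi,
\end{equation}
and hence $\beta<P$ by \eqref{eq:ass}.

By Theorem~\ref{thm:osc}, we can apply Lemma~\ref{lem:impl} to $\Psi$ at both $(u,v)$ and $(u^q,v^q)$. Write $\Psi_{il},w_j$ for the resulting quantities at the first point, and $\Psi'_{il},w'_j,B$ for those at the second. By Lemma~\ref{lem:impl}(2),
\[ v_\beta=w_\beta,\qquad v_j^q=w'_j\ \ (1\le j<\beta),\qquad \eta:=v_\beta^q-w'_\beta\ne0 . \]
Since $P$ divides $q$, all $\Psi'_{il}$ lie in $F^P$. Therefore $\eta\in F^P$, and all coefficients of $B$ are divisible by $P$. Also
\begin{equation}\label{eq:B}
\deg B\le h(\Psi)+qd\le N/10+MN/4\le MN/3 .
\end{equation}

We first count zeros of $\eta$. Let $Q$ be a rational place that is neither in the support of $B$ nor a pole of $u$ or $v$. Scale $\Psi$ so that the minimum of the valuations of its coefficients at $Q$ is zero; this changes none of $w_j$, $w'_j$ and $B$. Translation by $(u^q,v^q)$ preserves this minimum. So the $\Psi'_{il}$ are regular at $Q$, and $\Psi'_{01}$ is a unit there. Since $Q$ is rational, $u^q\equiv u$ and $v^q\equiv v$ modulo $Q$, and hence $\Psi'_{il}\equiv\Psi_{il}$. By Lemma~\ref{lem:impl}(1), $w_\beta$ and $w'_\beta$ are regular at $Q$, and
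\[ w'_\beta\equiv w_\beta=v_\beta\equiv v_\beta^q \mod Q. \]
Thus $\eta$ vanishes at $Q$, necessarily to order at least $P$. At most $a+b+(\deg B)/P$ rational places were excluded. Using $\deg w'_\beta\le(2\beta-1)\deg B$, we obtain
\begin{equation}\label{eq:zeros}
P(N-a-b)\le\deg\eta+\deg B\le q\deg v_\beta+2\beta\deg B .
\end{equation}

Next we bound $\deg v_\beta$. Let $T$ be the least divisor with $T\ge(v_j)_\infty$ for all $0\le j<\beta$. Since $v_j^q=w'_j$ for $1\le j<\beta$, Lemma~\ref{lem:impl}(3) gives $qT\le q(v)_\infty+2\beta B$. Put $w=v_{\beta-k}$. For $0\le i<k$, the derivative $D^{(i)}w$ is an integer multiple of $v_{\beta-k+i}$, so it lies in $L(T)$. Moreover $D^{(k)}w=\binom\beta k v_\beta$, and $\binom{\beta}{k}\equiv\beta/k\not\equiv0$ modulo $p$. Lemma~\ref{lem:der} now yields
\[ q\deg v_\beta\le qk(\chi+2a)+2qb+4\beta\deg B . \]
We substitute this in \eqref{eq:zeros} and use $k\le\beta$, \eqref{eq:M} and \eqref{eq:B}:
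\[ PN\le qk\chi+P(a+b)+2\beta q(a+b)+6\beta\deg B\le qk\chi+\tfrac16P\chi+\tfrac{25}{12}M\beta N . \]
By \eqref{eq:beta}, the last two terms add up to at most $3MP\chi$. Dividing by $P$ gives the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $F=\F_q(u,v)$. One of $u$ and $v$ is separating, and by symmetry we may assume that it is $u$. Suppose that \eqref{eq:ass} holds. Since $k\le\beta<P<q$, the numbers $P/k$ and $qk/P$ are integral powers of $p$ with product $q$. One of them is therefore at most $r$, and Proposition~\ref{prop:two} gives $N\le(r+3M)\chi$. If \eqref{eq:ass} fails, then $N<5M\chi$. In both cases \eqref{eq:main} follows from \eqref{eq:M}.

In general, let $F'=\F_q(u,v)$, with invariants $g',N',a',b'$. Let $n=[F:F']$, and let $n_s$ be the separable degree of $F/F'$. Then $N\le n_sN'\le nN'$. So $N'\ge10q$, and the first case applies to $F'$. The Hurwitz formula gives $g-1\ge n_s(g'-1)$, whence $N/(2g-2)\le N'/(2g'-2)$. Also $a'/N'=a/(nN')\le a/N$, and likewise for $b$. This proves \eqref{eq:main}.

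The last statement is trivial if $N\le10(q^2abg)^{1/3}$. Otherwise \eqref{eq:main} gives $N\le2rg+1000q^2abg/N^2\le2rg+10(q^2abg)^{1/3}$.
\end{proof}

\section{Consequences and examples}

We begin by showing that the main term cannot be improved.

\begin{example}\label{ex:sharp}
Let $f$ be odd, so that $q=pr^2$, and let $F=\F_q(x,y)$ with
\[ y^q-y=x^r(x^q-x). \]
For $p=2$ this is the Suzuki function field. We have $\deg x=q$, $\deg y=q+r$ and $N=q^2+1$. Each of the $(q-1)/(p-1)$ subextensions of degree $p$ over $\F_q(x)$ has an equation $z^p-z=c^{1/r}x^{pr+1}-cx^{r+1}$ with $c\neq0$, and hence genus $(p-1)pr/2$. The genus of $F$ is the sum of these genera \cite{GS}, so $2g=pr(q-1)$. Thus
\[ \frac N{2g-2}>r\qquad\text{and}\qquad\frac{q^2ab}{N^2}\le\frac32 . \]
For even $f$ the Hermitian function field, with $(a,b)=(r,r+1)$, satisfies the same two inequalities. In both cases $N\ge10q$ once $q\ge100$.
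\end{example}

Theorem~\ref{thm:main} gives a bound that depends only on a Weierstrass semigroup, like those of Lewittes \cite{Le} and of Geil and Matsumoto \cite{GM}. Unlike theirs, it distinguishes square from non-square fields.

\begin{corollary}
Let $a$ and $b$ be positive elements of the Weierstrass semigroup of a rational place of $F$. Then
\[ N\le\max\{10q\gcd(a,b),\ 2rg+10(q^2abg)^{1/3}\}. \]
If $a$ and $b$ are coprime, $a\ge10$, and Lewittes' bound $N\le qa+1$ is attained, then $N/(2g-2)\le r+500\,b/a$.
\end{corollary}

\begin{proof}
Take $u$ and $v$ with pole orders $a$ and $b$ at the place and no other poles. Then $[F:\F_q(u,v)]$ divides $\gcd(a,b)$, and Theorem~\ref{thm:main} applies.
\end{proof}

The next statement extends Voloch's bound \cite{V1}, with a larger constant, to all finite fields and all degrees. Recall that a $C_{ab}$ curve has a rational place with Weierstrass semigroup $\langle a,b\rangle$.

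\begin{corollary}\label{cor:plane}
The function field of an absolutely irreducible plane curve of degree $d$ over $\F_q$ satisfies
\[ N\le\max\{10q,\ rd^2+8\,q^{2/3}d^{4/3}\}. \]
For a nonsingular plane curve, or a $C_{ab}$ curve, we have $N\le\max\{10q,\ 2rg+15(qg)^{2/3}\}$.
\end{corollary}

\begin{proof}
We may assume that $N\ge10q$. The coordinate functions have degrees at most $d$, and $g\le d^2/2$. This gives the first bound. For the second, \eqref{eq:triv} forces the degrees of the generators to be at least $7$. Then $ab\le3.3g$, both when $a,b\le d$ with $2g=(d-1)(d-2)$ and when $2g=(a-1)(b-1)$.
\end{proof}

Applied to Fermat curves, this extends the prime field estimate of Garcia and Voloch \cite{GV} for shifts of multiplicative subgroups.

\begin{corollary}
Let $G$ be a subgroup of $\F_q^*$ and let $c_1,c_2\in\F_q^*$. The equation $c_1y_1+c_2y_2=1$ has at most
\[ \max\{40\,|G|^2/q,\ r+13\,|G|^{2/3}\} \]
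solutions $(y_1,y_2)\in G^2$.
\end{corollary}

\begin{proof}
Let $d=(q-1)/|G|$. Each solution gives $d^2$ rational points on the nonsingular curve $c_1U^d+c_2V^d=1$. Apply Corollary~\ref{cor:plane} and use $q/d\le2|G|$.
\end{proof}

Finally we turn to towers. Let $\phi\in\F_q[X,Y]$ have degree $\ell\ge2$ in each variable. Consider a recursive tower $F_n=\F_q(x_0,\dots,x_n)$ with $\phi(x_i,x_{i+1})=0$. We assume that each $F_{n+1}/F_n$ is separable of degree $\ell$, that $\F_q$ is the full constant field, and that $g(F_n)\to\infty$. The splitting rate of the tower is $\nu=\lim N(F_n)/\ell^n$, and its limit is $\lambda=\lim N(F_n)/g(F_n)$.

\begin{corollary}\label{cor:tower}
If $\nu>0$, then $\lambda\le2r+1000\,(q/\nu)^2$.
\end{corollary}

\begin{proof}
In $F_n$ we have $\deg x_0=\ell^n$ and $\deg x_n\le\ell^n$. Put $m_n=[\F_q(x_0,x_n):\F_q(x_0)]$. The irreducible polynomial relating $x_0$ and $x_n$ has degree at most $m_n$ in each variable. There are only finitely many such polynomials of bounded degree, and the $x_n$ are distinct, so $m_n\to\infty$. The sequence $N(F_n)/\ell^n$ is nonincreasing, and hence
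\[ N(F_n)\ge\nu\ell^n=\nu m_n[F_n:\F_q(x_0,x_n)]. \]
So Theorem~\ref{thm:main} applies to $x_0$ and $x_n$ for all large $n$. Let $n\to\infty$.
\end{proof}

Let $q=p^{2m+1}$. If $q\to\infty$ and $\nu/q^{3/4}\to\infty$, Corollary~\ref{cor:tower} gives $\lambda\le(2/\sqrt p+o(1))\sqrt q$. For $p\ge5$ this is below the Drinfeld--Vl\u adu\c t bound. For $m\ge1$, the towers of \cite{BBGS} have $\nu\ge q-1$ and
\[ \lambda\ge2\Big(\frac1{p^m-1}+\frac1{p^{m+1}-1}\Big)^{-1}. \]
Every recursive tower as above with $\nu\ge q-1$ has $\lambda\le2p^m+1400$. Within this class, the towers of \cite{BBGS} are therefore optimal up to a factor $1+1/p+O(p^{-m})$.

\begin{remark}
Some error term in \eqref{eq:main} is necessary. Over $\F_p$ we have $r=1$, while Serre's class field towers \cite{Se} have $N/g\ge c\log p$ for an absolute constant $c>0$. We do not know whether $q^2ab/N^2$ is the correct order of the error.
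\end{remark}

\end{document}
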